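# Geometric representations of the Berezin–Toeplitz algebra over arbitrary classical states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Leung and Li used peak sections to attach a representation of the Berezin–Toeplitz star product to each point of a prequantized Kähler manifold. We attach a representation to every probability measure on every compact prequantized symplectic manifold. Its vectors are sequences of quantum states, and its inner product is the complete asymptotic expansion of their $L^2$ product. We also determine exactly the measures over which all formal GNS representations arise in this way: they are those giving every ball a mass bounded below by a power of its radius.

## 1. Introduction

### 1.1. Setting

Let $X$ be a compact connected symplectic manifold of dimension $2n\ge2$. Fix a prequantum line bundle $L$, a compatible almost complex structure and the associated Riemannian metric. Write $dv$ for the Liouville measure.

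If $X$ is Kähler, let $\mathcal H_m=H^0(X,L^m)$. In general, let $\mathcal H_m\subset C^\infty(X,L^m)$ be any family of quantum spaces as in [Ch, Theorem 1.1]. Let $\Pi_m$ be the orthogonal projection onto $\mathcal H_m$, and let $T_m(f)=\Pi_m f\Pi_m$. Hermitian products are linear in the second variable, and $m$ is always assumed large.

The expansion of $T_m(f)T_m(g)$ in powers of $\hbar=1/m$ defines a bidifferential star product with $\overline{f\star g}=\bar g\star\bar f$; see [Ch, Theorems 1.3 and 1.6] and the earlier work [BMS, KS, MM]. Put
$$\mathcal A=(C^\infty(X)[[\hbar]],\star),\qquad 
\mathbb H=\frac{\{(\psi_m)\in\prod_m\mathcal H_m:\ \|\psi_m\|=O(1)\}}{\{(\psi_m):\ \|\psi_m\|=O(m^{-\infty})\}} .$$
By Borel's lemma, $T_m(f)$ is defined modulo $O(m^{-\infty})$ for all $f\in\mathcal A$. So $\mathbb H$ is an $\mathcal A$-module. It is not a formal Hilbert space, because inner products of arbitrary sequences have no asymptotic expansion.

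A *representation* is an $\mathcal A$-module $H$ with a positive definite $\mathbb C[[\hbar]]$-valued Hermitian form such that $\langle u,fv\rangle=\langle\bar fu,v\rangle$. Here a real series is positive if its first nonzero coefficient is positive. We call $H$ **geometric** if there is an $\mathcal A$-linear map $\iota:H\to\mathbb H$ such that $\langle u,v\rangle$ is the complete asymptotic expansion of $\langle\iota(u)_m,\iota(v)_m\rangle$ for all $u,v$. Such a map is injective.

A *normalized series* is a series $\omega=\sum_{k\ge0}\hbar^k\omega_k$ of real distributions with $\omega(1)=1$. It is a *formal state* if $\omega(\bar f\star f)\ge0$ for all $f\in\mathcal A$. Then $\omega_0$ is a probability measure, called the *classical limit*. The *GNS representation* of $\omega$ is $\mathcal A$ with the form $\omega(\bar f\star g)$, modulo null vectors [BW]. We call $\omega$ geometric if its GNS representation is geometric.

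### 1.2. Previous results

Bordemann and Waldmann [BW, Section 9] asked how the formal GNS construction is related to prequantum line bundles. The best results I know are the following.

* Chan, Leung and Li [CLL1] built a Fock-type representation $F_x$ from double sequences of peak sections, for each point $x$ of a Kähler manifold admitting $K$-coordinates. They later related the $F_x$ through a formal module sheaf over real-analytic functions [CLL2]. They also made a special class of "quantizable" functions act on $H^0(X,L^m)$ at fixed $m$ [CLL3].
* Bohr–Sommerfeld isotropic submanifolds carry sequences of quantum states with complete asymptotic expansions. See Borthwick–Paul–Uribe [BPU] for Lagrangians in Kähler manifolds, and Ioos [Io] for isotropic submanifolds of prequantized symplectic manifolds. The classical limits are smooth densities on these submanifolds.
* Bursztyn and Waldmann [BuW] proved that every classical state deforms to a formal state. Their result is purely formal and does not involve the spaces $\mathcal H_m$.
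* Integrating coherent-state projectors against a measure gives density matrices [CP, LF]. These are mixed states, so they do not provide vectors of $\mathbb H$.

### 1.3. New results

For a closed set $Z\subset X$, let $\mathcal I_Z\subset\mathcal A$ be the ideal of series whose coefficients all vanish to infinite order on $Z$.

**Theorem A.** *Fix $r\ge1$. There is a series $S=1+\sum_{k\ge1}\hbar^kS_k$ of real differential operators, with $S1=1$, having the following property. For every sequence $(\mu_m)$ of Borel probability measures on $X$ there are $\psi^1_m,\dots,\psi^r_m\in\mathcal H_m$ such that*
$$\langle\psi_m^a,T_m(f)\psi_m^b\rangle=\delta_{ab}\sum_{k<N}m^{-k}\mu_m(S_kf)+O(m^{-N})\tag{1.1}$$
*for all $f\in C^\infty(X)$ and all $N$. Moreover, for every Borel probability measure $\mu$:*

1. *$\mu\circ S$ is a formal state with classical limit $\mu$. Its GNS representation $H_\mu$ is geometric, and so is $H_\mu^{\oplus r}$.*
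2. *As a module, $H_\mu=\mathcal A/\mathcal I_{\operatorname{supp}\mu}$.*
3. *If $H_\mu$ and $H_\nu$ are unitarily equivalent, then each of $\mu,\nu$ has a smooth density with respect to the other.*

No regularity, isotropy or Bohr–Sommerfeld condition is imposed on $\mu$. Part 2 extends the locality theorem of [CLL1]: the action of $f$ depends exactly on its jets along $\operatorname{supp}\mu$.

If $\mu$ has full support, then $H_\mu^{\oplus r}=\mathcal A^r$. Hence **every finitely generated projective $\mathcal A$-module underlies a geometric representation**.

By Theorem A, some formal state over each $\mu$ is geometric. The next theorem decides when all of them are.

**Theorem B.** *For a Borel probability measure $\mu$, the following are equivalent.*

1. *There are $c,D>0$ such that $\mu(B(x,t))\ge ct^D$ for all $x\in X$ and $0<t\le1$.*
2. *Every normalized series with leading term $\mu$ is a geometric formal state.*
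3. *Every formal state with classical limit $\mu$ is geometric.*

In particular, non-geometric GNS representations exist on every $X$.

The obvious candidate for $S$ is the formal Berezin transform $\mathcal B$, recalled in Section 2. It recovers the modules of [CLL1], but it cannot serve in Theorem A.

**Theorem C.**

1. *If the probability measure $\mu$ is a smooth density on a closed submanifold of any dimension, then $\mu\circ\mathcal B$ is geometric.*
2. *In the setting of [CLL1], the GNS representation of $\delta_x\circ\mathcal B$ is $F_x$. It is a quotient module of $H_\mu$ whenever $x\in\operatorname{supp}\mu$.*
3. *On every Kähler $X$ there is a probability measure $\mu$ for which $\mu\circ\mathcal B$ is not geometric.*

The difficulty in Theorem A is that superposed peak sections interfere when $\mu$ has structure at scale $m^{-1/2}$. We cut $X$ into cells of this size and treat them in order of increasing mass. In each cell we cancel the interference with everything built so far, one order of moments at a time, using lighter and lighter peaks placed farther and farther away.

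Two ingredients are borrowed from the classical moment problem: positive quadrature [Tc], and the use of small distant masses to adjust a top moment (compare [Bo]).

## 2. Preliminaries

Put
$$\varepsilon=m^{-1/2},\qquad q=2n+1,\qquad \rho_x(y)=1+\frac{d(x,y)}{\varepsilon},\qquad \|s\|_{x,p}=\varepsilon^n\sup_X\rho_x^p\,|s| .$$
Constants never depend on $m$ or on points of $X$. The triangle inequality and volume comparison give
$$\rho_x(y)\le\rho_x(z)\rho_z(y),\qquad \int\rho_x^{-q}dv\le C\varepsilon^{2n},\qquad \sum_i\rho_{x_i}(y)^{-q}\le C_*,\tag{2.1}$$
the last for every $\varepsilon$-separated set $\{x_i\}$. The constant $C_*$ is fixed from now on.

Our analytic input is the kernel expansion [Ch, Theorem 1.1]:
$$\Pi_m(y,x)\sim\Big(\frac m{2\pi}\Big)^n\mathcal E(y,x)^m\sum_{l\in\mathbb Z}m^{-l}\sigma_l(y,x).\tag{2.2}$$
This means that suitable finite partial sums approximate the kernel uniformly, up to any prescribed power of $1/m$. On the diagonal, $\mathcal E=\sigma_0=1$. Off the diagonal $|\mathcal E|<1$, and near it $-\log|\mathcal E|^2$ is comparable to $d(x,y)^2$. For $l<0$, the smooth function $\sigma_l$ vanishes to order $3|l|$ on the diagonal.

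Let $e_x=\Pi_m(\cdot,x)/\Pi_m(x,x)^{1/2}$ be the unit coherent state, defined up to a phase. Every function $t^ke^{-ct^2}$ is bounded on $[0,\infty)$. So (2.2) gives the first of the following bounds, and (2.1) then gives the second:
$$\|e_x\|_{x,p}\le C_p,\qquad \int|e_x||e_y|\,dv\le C_p\,\rho_x(y)^{-p}\qquad(p\ge0).\tag{2.3}$$

The Berezin transform is $\mathcal B_mf(x)=\int f|e_x|^2dv$. Laplace's method applied to (2.2) gives its standard expansion (see [KS] in the Kähler case):
$$\Big\|\mathcal B_mf-\sum_{k<N}m^{-k}\mathcal B^{(k)}f\Big\|_{C^0}\le C_Nm^{-N}\|f\|_{C^{l(N)}} .\tag{2.4}$$
The $\mathcal B^{(k)}$ are real differential operators, and $\mathcal B^{(0)}=1$. We set $\mathcal B=\sum\hbar^k\mathcal B^{(k)}$. Then $\mathcal B1=1$.

**Lemma 2.1.** *A normalized series $\omega$ is a geometric formal state if and only if there are $\psi_m\in\mathcal H_m$ with*
$$\int f|\psi_m|^2dv\sim\sum_km^{-k}\omega_k(f)\qquad\text{for all }f\in C^\infty(X).\tag{2.5}$$

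*Proof.* Assume (2.5), and let $\psi\in\mathbb H$ be the class of $(\psi_m)$. For $f,g\in\mathcal A$, the inner product of $f\psi$ and $g\psi$ has expansion $\omega(\bar f\star g)$. Hence $\omega(\bar f\star f)\ge0$, with equality exactly when $f\psi=0$. So $f\mapsto f\psi$ induces the required map $\iota$. For the converse, take $\psi=\iota(1)$. ∎

By the Banach–Steinhaus theorem on $C^\infty(X)$, any expansion (2.5) is uniform. That is, for every $N$ there are $C,l$ with
$$\Big|\int f|\psi_m|^2dv-\sum_{k<N}m^{-k}\omega_k(f)\Big|\le Cm^{-N}\|f\|_{C^l}.\tag{2.6}$$

## 3. The local construction

Fix $r$. For $s=(s^1,\dots,s^r)\in\mathcal H_m^r$, let $[s]$ be the Hermitian matrix-valued function whose entries are the pointwise products $(s^a,s^b)$. For a unit vector $\zeta\in\mathbb C^r$, let $P_\zeta=(\bar\zeta_a\zeta_b)_{a,b}$, a rank-one projection. For $v\in\mathcal H_m$ we then have $[v\zeta]=|v|^2P_\zeta$. We write $I$ for the identity matrix and $\beta$ for the uniform probability measure on the unit ball of $\mathbb R^{2n}$.

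Given $x\in X$, identify $T_xX$ isometrically with $\mathbb R^{2n}$, and let $\xi=\exp_x^{-1}$. This map is defined off the cut locus, which is a null set, and $|\xi(y)|=d(x,y)$. For a scalar or matrix function $E$, define its moments at $x$ by
$$M_\alpha(E)=\int(\xi/\varepsilon)^\alpha E\,dv\qquad(\alpha\in\mathbb N^{2n}).$$
Thus $|M_\alpha(E)|\le\int\rho_x^{|\alpha|}|E|\,dv$.

### 3.1. Three lemmas

**Lemma 3.1 (peaks with linear constraints).** *For each $k\ge1$ there are constants $A_{k,p}$ such that the following holds for $m$ large in terms of $k$. Given $z\in X$ and any $k$ linear forms on $\mathcal H_m$, their common kernel contains a unit vector $v$ with $\|v\|_{z,p}\le A_{k,p}$ for all $p$.*

*Proof.* Take points $y_0,\dots,y_k$ spaced $\Lambda\varepsilon$ apart on a minimizing geodesic starting at $z$. By (2.3), we can choose $\Lambda=\Lambda(k)$ so that the Gram matrix of the $e_{y_i}$ is at least $\frac12$. Their span then has dimension $k+1$. So it contains a unit vector $v=\sum c_ie_{y_i}$ in the common kernel, and $\sum|c_i|^2\le2$. By (2.1) and (2.3),
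$$\|v\|_{z,p}\le\sqrt{2(k+1)}\,(1+k\Lambda)^pC_p.\qquad∎$$

**Lemma 3.2 (moments of a peak).** *Let $R\ge1$ and $|w|\le1$. Suppose that $d(x,z)$ is at most a quarter of the injectivity radius and that $|\xi(z)/\varepsilon-Rw|\le2$. If $v$ is a unit vector with $\|v\|_{z,j+q}\le A$, then*
$$\big|R^{-|\alpha|}M_\alpha(|v|^2)-w^\alpha\big|\le C_jA^2/R\qquad(|\alpha|\le j).$$

*Proof.* We have $|\xi(y)-\xi(z)|\le Cd(y,z)$ wherever $\xi(y)$ is defined. Indeed, $\xi$ is Lipschitz within half the injectivity radius of $x$. Elsewhere $\xi$ is bounded and $d(y,z)$ is bounded below.

It follows that $|\xi/(R\varepsilon)-w|\le C\rho_z/R$, and therefore $|(\xi/(R\varepsilon))^\alpha-w^\alpha|\le C_j\rho_z^j/R$. Integrate against $|v|^2dv$ and use (2.1). ∎

Let $V_j$ be the real vector space of families $(b_\alpha)_{|\alpha|\le j}$ of Hermitian $r\times r$ matrices, normed by the largest operator norm. It contains the vectors
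$$c(w,\zeta)=(w^\alpha P_\zeta)_\alpha\quad(|w|\le1,\ |\zeta|=1),\qquad b^0=\Big(\int w^\alpha d\beta(w)\,I\Big)_\alpha .$$

**Lemma 3.3 (stable quadrature).** *For each $j$ there are pairs $(w_i,\zeta_i)$, $1\le i\le K_j$, and $\eta_j>0$ with the following property. If $b,c_i\in V_j$ satisfy $|b-b^0|\le\eta_j$ and $|c_i-c(w_i,\zeta_i)|\le\eta_j$, then $b=\sum t_ic_i$ for some $t_i\in[0,r+1]$.*

*Proof.* A linear form on $V_j$ is given by $b\mapsto\sum\operatorname{tr}(Q_\alpha b_\alpha)$ for a Hermitian matrix polynomial $Q(w)=\sum Q_\alpha w^\alpha$. If it is nonnegative on all $c(w,\zeta)$, then $Q\ge0$ on the unit ball. Its value $\int\operatorname{tr}Q\,d\beta$ at $b^0$ is then positive unless $Q=0$. By the separation theorem, $b^0$ is interior to the convex cone generated by the $c(w,\zeta)$.

Choose a basis of $V_j$ among these generators. Subtracting a small positive multiple of the sum of the basis vectors from $b^0$ leaves it in the cone. Hence $b^0=\sum t_i^0c(w_i,\zeta_i)$, where all $t_i^0>0$ and the vectors include a basis. Taking the trace of the component $\alpha=0$ gives $\sum t_i^0=r$.

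For perturbed data, keep the other coefficients fixed and solve for those of the basis vectors. The solution depends continuously on the data. ∎

### 3.2. The target densities

For $R\ge1$ and a probability measure $\nu$, define the probability density
$$\Gamma_{R,\nu}=\int_X\int_{T_zX}\big|e_{\exp_z(R\varepsilon w)}\big|^2\,d\beta(w)\,d\nu(z).$$
Suppose that $\nu$ is supported in $\overline{B(x,\varepsilon)}$. Then $\rho_x(\exp_z(R\varepsilon w))\le3R$, so (2.1) and (2.3) give
$$\int\rho_x^p\,\Gamma_{R,\nu}\,dv\le C'_pR^p\qquad\text{for all }R\ge1.\tag{3.1}$$

Let $\tilde w$ be the parallel transport of $w$ from $z$ to $x$. Then
$$\xi(\exp_z(R\varepsilon w))=\xi(z)+R\varepsilon\tilde w+O(R^2\varepsilon^2).$$
So Lemma 3.2 applies once $m$ is large in terms of $R$. Parallel transport preserves $\beta$, and we obtain
$$\Big|R^{-|\alpha|}M_\alpha(\Gamma_{R,\nu})-\int w^\alpha d\beta\Big|\le C_j/R\qquad(|\alpha|\le j).\tag{3.2}$$
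The constants in (3.1) and (3.2) do not depend on $R$ or $\nu$.

### 3.3. Adding one cell to an arbitrary background

**Proposition 3.4.** *Let $j_0=2q+1$. There are numbers $R_j\ge2^j$, for $j\ge j_0$, such that the following holds with $\theta_j=R_j^{1/2-j}$.*

*For every $N\ge j_0$ there are $m_N$ and $C_N$ with this property. Let $m\ge m_N$ and $x\in X$. Let $\nu$ be a probability measure on $\overline{B(x,\varepsilon)}$, and let $u\in\mathcal H_m^r$ satisfy $\sup|u|\le C_*\varepsilon^{-n}$. Then there is $\phi\in\mathcal H_m^r$ with $\|\phi\|_{x,q}\le1$ such that, for all smooth $f$,*
$$\Big|\int f\Big([u+\phi]-[u]-\sum_{j\ge j_0}\theta_j\Gamma_{R_j,\nu}I\Big)dv\Big|\le C_N\varepsilon^l\|f\|_{C^l}\qquad(0\le l\le N).$$

Neither the numbers $R_j$ nor the bound on $\phi$ depends on $N$. This is essential for Section 4.

*Proof.* Write $\Gamma_j=\Gamma_{R_j,\nu}$.

**Step 1: a priori bounds.** For each $j$, fix the data of Lemma 3.3 and put $\kappa_j=(r+K_j)\,\#\{\alpha:|\alpha|\le j\}$. A *$j$-peak at $z$* is a unit vector $v$ with $\|v\|_{z,p}\le A_{\kappa_j,p}$ for all $p$. A *$j$-block* is an element
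$$\phi_j=\theta_j^{1/2}\sum_{i=1}^{K_j}t_i^{1/2}\,v_i\zeta_i,\qquad 0\le t_i\le r+1,\tag{3.3}$$
where $v_i$ is a $j$-peak at $z_i=\exp_x(R_j\varepsilon w_i)$. Since $\rho_x(z_i)\le2R_j$, every $j$-block satisfies
$$\|\phi_j\|_{x,p}\le C_{j,p}\,\theta_j^{1/2}R_j^p,\tag{3.4}$$
with $C_{j,p}$ independent of $R_j$.

For arbitrary blocks $\phi_{j_0},\dots,\phi_j$, put
$$u_j=u+\sum_{k=j_0}^j\phi_k,\qquad E_j=[u_j]-[u]-\sum_{k=j_0}^j\theta_k\Gamma_kI .$$
We have $|[u+s]-[u]|\le2|u||s|+|s|^2$. So the bound on $u$, together with (2.1), (3.1) and (3.4), gives
$$\int\rho_x^{j+1}|E_j|\,dv\le D_j .\tag{3.5}$$
The constant $D_j$ depends on $j$ and $R_{j_0},\dots,R_j$. It does not depend on $m,x,\nu,u$ or the blocks. Set $u_{j_0-1}=u$, $E_{j_0-1}=0$ and $D_{j_0-1}=0$.

**Step 2: choice of the radii.** Choose $R_j\ge2^j$ recursively, so large that:

* (a) every $j$-block satisfies $\|\phi_j\|_{x,q}\le2^{-j}$;
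* (b) for $R=R_j$, the error bound in (3.2), and that of Lemma 3.2 for $j$-peaks, are at most $\eta_j/3$;
* (c) $D_{j-1}R_j^{-1/2}\le\eta_j/3$;
* (d) $C'_kR_j^{-1/2}\le2^{-j}\theta_k\eta_k/3$ for $j_0\le k<j$.

Condition (a) can be met by (3.4), because $\theta_j^{1/2}R_j^q\le R_j^{-1/4}$ for $j\ge j_0$.

Now fix $N$. Take $m$ so large that Lemmas 3.1 and 3.2 and estimate (3.2) apply for all $j\le N$. Let $\mathcal T=\sum_{j>N}\theta_j\Gamma_j$. For $j>N$ we have $\theta_jR_j^N\le R_j^{-1/2}$. Hence (3.1) and (d) give
$$\int\rho_x^N\,\mathcal T\,dv\le\theta_N\eta_N/3 .\tag{3.6}$$

**Step 3: matching moments.** For $j=j_0,\dots,N$ in turn, we construct a $j$-block such that
$$M_\alpha(E_j)=\delta_{jN}M_\alpha(\mathcal T)\,I\qquad(|\alpha|\le j).\tag{3.7}$$
At the start of stage $j$, the moments of $E_{j-1}$ of order less than $j$ vanish.

By Lemma 3.1, choose $j$-peaks $v_i$ at $z_i$ one after another so that
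$$M_\alpha\big((u_{j-1}^a,v_i)\big)=0,\qquad M_\alpha\big((v_{i'},v_i)\big)=0\tag{3.8}$$
for all $|\alpha|\le j$, $a\le r$ and $i'<i$. These are at most $\kappa_j$ linear conditions on $v_i$. Define $c_i,b\in V_j$ by
$$(c_i)_\alpha=R_j^{-|\alpha|}M_\alpha(|v_i|^2)P_{\zeta_i},\qquad 
b_\alpha=\theta_j^{-1}R_j^{-|\alpha|}M_\alpha\big(\theta_j\Gamma_jI-E_{j-1}+\delta_{jN}\mathcal TI\big).$$
By (b), $|c_i-c(w_i,\zeta_i)|\le\eta_j$. We estimate the three terms of $b$ separately.

* The first is within $\eta_j/3$ of $b^0$, by (b).
* The second vanishes for $|\alpha|<j$. For $|\alpha|=j$, by (3.5) and (c), its norm is at most $\theta_j^{-1}R_j^{-j}D_{j-1}=R_j^{-1/2}D_{j-1}\le\eta_j/3$.
* The third has norm at most $\eta_j/3$, by (3.6).

Lemma 3.3 therefore gives $b=\sum t_ic_i$ with $0\le t_i\le r+1$. Define $\phi_j$ by (3.3). By (3.8), the cross terms in $[u_j]-[u_{j-1}]$ have vanishing moments through order $j$. So for $|\alpha|\le j$,
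$$M_\alpha([u_j]-[u_{j-1}])=\theta_jR_j^{|\alpha|}\sum_it_i(c_i)_\alpha=M_\alpha\big(\theta_j\Gamma_jI-E_{j-1}+\delta_{jN}\mathcal TI\big).$$
This is (3.7).

**Step 4: conclusion.** Let $\phi=\sum_{j=j_0}^N\phi_j$. By (a), $\|\phi\|_{x,q}\le1$.

The matrix function in the statement is $E=E_N-\mathcal TI$. Its moments vanish through order $N$, by (3.7). Also $\int\rho_x^N|E|\,dv\le C_N$, by (3.5) and (3.6).

For $l\le N$, Taylor's formula along geodesics from $x$ gives a polynomial $P$ of degree less than $l$ with
$$|f-P(\xi)|\le C_l\|f\|_{C^l}\,\varepsilon^l\rho_x^l.$$
Since $\int P(\xi)E\,dv=0$, the proposition follows. ∎

## 4. Proof of Theorem A

### 4.1. The operator $S$

Let $\Theta=\sum\theta_j$. Let $\beta_R$ be the uniform probability measure on the ball of radius $R$ in $\mathbb R^{2n}$, and put
$$\gamma=\Theta^{-1}\sum_{j\ge j_0}\theta_j\beta_{R_j}.$$
This is an $O(2n)$-invariant probability measure with full support. All its moments are finite, because $\theta_jR_j^p\le2^{-j/2}$ for $j\ge p+1$. Define
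$$G_mg(z)=\int_{T_zX}g(\exp_z\varepsilon w)\,d\gamma(w),\qquad 
G^{(k)}g(z)=\frac1{(2k)!}\int_{T_zX}\nabla^{2k}g(w,\dots,w)\,d\gamma(w).$$
Apply Taylor's formula along geodesics. The odd terms integrate to zero, so
$$G_mg=\sum_{k<N}m^{-k}G^{(k)}g+O(m^{-N}\|g\|_{C^{2N}}).$$

Set $S=\big(\sum\hbar^kG^{(k)}\big)\circ\mathcal B$. Its coefficients are real, its leading term is $1$, and $S1=1$. Since $G_m$ does not increase the sup norm, (2.4) gives, uniformly on $X$,
$$G_m\mathcal B_mf=\sum_{k<N}m^{-k}S_kf+O(m^{-N}).\tag{4.1}$$
By the definitions, every probability measure $\nu$ satisfies
$$\int f\sum_j\theta_j\Gamma_{R_j,\nu}\,dv=\Theta\,\nu(G_m\mathcal B_mf).\tag{4.2}$$

### 4.2. Assembling the cells

Fix $N\ge j_0$ and $m\ge m_N$. Choose a maximal $\varepsilon$-separated set $\{x_i\}$ and a Borel partition of $X$ into cells $X_i\subset\overline{B(x_i,\varepsilon)}$. Discard the $\mu_m$-null cells. Number the others so that the masses $a_i=\mu_m(X_i)$ satisfy
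$$0<a_1\le a_2\le\dots\le a_J .$$
Put $\nu_i=a_i^{-1}\mu_m|_{X_i}$.

Starting from $\Psi_0=0$, we construct $\Psi_i=\sum_{k\le i}a_k^{1/2}\phi^{(k)}$ with $\|\phi^{(k)}\|_{x_k,q}\le1$. Given $\Psi_{i-1}$, put $u=a_i^{-1/2}\Psi_{i-1}$. The ordering of the masses and (2.1) give
$$\varepsilon^n|u|\le\sum_{k<i}(a_k/a_i)^{1/2}\rho_{x_k}^{-q}\le C_* .$$
So Proposition 3.4 applies to $x_i,\nu_i,u$. Let $\phi^{(i)}$ be the element it provides. Then
$$[\Psi_i]-[\Psi_{i-1}]=a_i\big([u+\phi^{(i)}]-[u]\big).$$

Sum over $i$, using (4.2), $\sum a_i=1$ and $\sum a_i\nu_i=\mu_m$. For $\psi_m^{[N]}=\Theta^{-1/2}\Psi_J$ we obtain
$$\Big|\int f\,[\psi_m^{[N]}]\,dv-\mu_m(G_m\mathcal B_mf)\,I\Big|\le\Theta^{-1}C_N\,\varepsilon^l\|f\|_{C^l}\qquad(l\le N).$$

Choose $N(m)\to\infty$ so slowly that $m\ge m_{N(m)}$ and $C_{N(m)}\le m^{1/2}$. Put $\psi_m=\psi_m^{[N(m)]}$. For each fixed $f$ and $l$ the error above is $O(\varepsilon^{l-1})$, so it is $O(m^{-\infty})$. Together with (4.1), this proves (1.1).

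### 4.3. The representations $H_\mu$

Take $\mu_m=\mu$ and put $\omega=\mu\circ S$.

**Part 1.** By Lemma 2.1, $\omega$ is a geometric formal state. By (1.1), the map $(f_a)\mapsto\sum_af_a\psi^a$ realizes $H_\mu^{\oplus r}$ in $\mathbb H$.

**Part 2.** Let $Z=\operatorname{supp}\mu$. If $f\in\mathcal I_Z$, then $\omega(\bar f\star f)=0$, because $\star$ and $S$ are differential.

Conversely, suppose $\omega(\bar f\star f)=0$. Let $\lambda_m$ be the probability measure $\mu\circ G_m$. By (4.1),
$$\int\|T_m(f)e_y\|^2\,d\lambda_m(y)=O(m^{-\infty}).$$
Write $g=\mathcal Bf=\sum\hbar^kg_k$. Since $|\langle e_y,T_m(f)e_y\rangle|\le\|T_m(f)e_y\|$, (2.4) gives
$$\int\Big|\sum_{k<N}m^{-k}g_k\Big|^2d\lambda_m=O(m^{-2N})\qquad\text{for all }N.\tag{4.3}$$

Suppose $g\notin\mathcal I_Z$. Let $s<\infty$ be the minimum of $2k+\operatorname{ord}_xg_k$ over $k\ge0$ and $x\in Z$, where $\operatorname{ord}_x$ is the order of vanishing. For $x\in Z$ and $w\in T_xX$,
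$$\varepsilon^{-s}\sum_{k\le s}\varepsilon^{2k}g_k(\exp_x\varepsilon w)\ \longrightarrow\ p_x(w):=\sum_{2k\le s}\frac{(\nabla^{s-2k}g_k)_x(w,\dots,w)}{(s-2k)!}.$$
Fatou's lemma and (4.3) with $N=s+1$ give $\iint|p_x(w)|^2d\gamma(w)\,d\mu(x)=0$.

The inner integral is continuous in $x$, and $\gamma$ has full support. Hence $p_x=0$ for every $x\in Z$. The summands of $p_x$ have different degrees, so each of them vanishes. This contradicts the definition of $s$. Thus $g\in\mathcal I_Z$, and so $f=\mathcal B^{-1}g\in\mathcal I_Z$.

**Part 3.** A unitary equivalence $H_\nu\to H_\mu$ sends $1$ to the class of some $g\in\mathcal A$. Then $\nu(Sf)=\mu(S(\bar g\star f\star g))$ for all $f$. The leading terms give $\nu=|g_0|^2\mu$. The same argument applies with $\mu$ and $\nu$ exchanged. ∎

## 5. Proof of Theorem B

**(1) ⇒ (2).** Let $\omega$ be a normalized series with $\omega_0=\mu$, and take $S$ from Theorem A with $r=1$. Then $\omega'=\omega\circ S^{-1}$ is also a normalized series with leading term $\mu$. By (1.1) and Lemma 2.1, it suffices to find probability measures $\mu_m$ with
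$$\mu_m(f)\sim\sum_km^{-k}\omega'_k(f)\qquad\text{for all smooth }f.\tag{5.1}$$

For $\Lambda\ge1$, let $W_\Lambda$ be the space of real linear combinations of real Laplace eigenfunctions with eigenvalue at most $\Lambda^2$. Sobolev embedding gives
$$\|f\|_{C^l}\le C_l\Lambda^{l+n+1}\|f\|_{C^0}\qquad(f\in W_\Lambda).$$
In particular, $|f|\ge\frac12\|f\|_{C^0}$ on some ball of radius $c'\Lambda^{-n-2}$. By hypothesis (1),
$$\|f\|_{C^0}\le C\Lambda^{D(n+2)}\|f\|_{L^1(\mu)}.$$
Each $\omega'_k$ has finite order. So for $k\ge1$ there are $A_k,d_k>0$ with
$$|\omega'_k(f)|\le A_k\Lambda^{d_k}\|f\|_{L^1(\mu)}\qquad(f\in W_\Lambda).$$

Define $\Lambda_{k,m}$ by $A_k\Lambda_{k,m}^{d_k}=m^{1/2}$. If $\Lambda_{k,m}\ge1$, the Hahn–Banach theorem gives a real $g_{k,m}\in L^\infty(\mu)$ with
$$\|g_{k,m}\|_\infty\le m^{1/2},\qquad\int fg_{k,m}\,d\mu=\omega'_k(f)\quad(f\in W_{\Lambda_{k,m}}).$$
Otherwise put $g_{k,m}=0$. In both cases $\int g_{k,m}\,d\mu=0$, since $\omega_k'(1)=0$. Therefore
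$$\mu_m=\Big(1+\sum_{k\ge1}m^{-k}g_{k,m}\Big)\mu$$
is a probability measure for $m\ge3$.

A real smooth function differs from its projection onto $W_\Lambda$ by $O(\Lambda^{-\infty})$ in every $C^l$ norm. So for fixed $k$,
$$\int fg_{k,m}\,d\mu=\omega'_k(f)+O(m^{-\infty}).$$
The terms with $k>N$ contribute $O(m^{-N-1/2})$ to $\mu_m(f)$. This proves (5.1).

**(2) ⇒ (3)** is immediate.

**(3) ⇒ (1).** We start with two observations.

First, let $\lambda$ be a series of real distributions whose leading term is a positive measure of full support. Then $\lambda(\bar f\star f)\ge0$ for all $f$. Indeed, this series is real. If $f_k$ is the first nonzero coefficient of $f$, its leading coefficient is $\int|f_k|^2d\lambda_0>0$.

Second, for the two series $\omega$ used below, $\omega(1)$ is a polynomial in $\hbar$ with constant term $1$. If $\omega/\omega(1)$ is geometric, then rescaling the vectors $\psi_m$ gives (2.5), and hence (2.6), for $\omega$ itself.

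For small $t$, choose bump functions $f_{x,t}$ supported in $B(x,t)$ with
$$0\le f_{x,t}\le1,\qquad\int f_{x,t}\,dv\ge c_1t^{2n},\qquad\|f_{x,t}\|_{C^l}\le C_lt^{-l}.$$

Suppose first that $\mu$ has full support, and let $\omega=\mu-\hbar\,dv$. Then $\omega/\omega(1)$ is a formal state over $\mu$, so it is geometric by (3). Apply (2.6) with $N=2$ to $f_{x,t}$. Since $\int f_{x,t}|\psi_m|^2dv\ge0$, we get
$$\mu(B(x,t))\ge c_1m^{-1}t^{2n}-Cm^{-2}t^{-l}.$$
Take $m=\lceil2Cc_1^{-1}t^{-2n-l}\rceil$. Then $\mu(B(x,t))\ge c_2t^{4n+l}$ for all $x$ and all small $t$. This gives (1).

Now suppose that some $x$ lies outside $\operatorname{supp}\mu$. Choose a smooth $h\ge0$ that vanishes only at $x$, and to infinite order there. Put
$$\omega=\mu\circ S+\hbar\,(h\,dv-\hbar\,dv).$$
Both summands are positive functionals. So $\omega/\omega(1)$ is a formal state over $\mu$, and it is geometric by (3). For small $t$ we have $\mu(Sf_{x,t})=0$. Hence (2.6) with $N=3$ gives
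$$\int_{B(x,t)}h\,dv\ge c_1m^{-1}t^{2n}-Cm^{-2}t^{-l}.$$
As before, the left side is at least $c_2t^{4n+l}$. This contradicts the infinite-order vanishing of $h$, so this case does not occur. ∎

## 6. Proof of Theorem C

### 6.1. Submanifolds

Let $\mu$ be a smooth density on a closed submanifold $Y$ of dimension $d$. We first find positive measures $\mu_m=\sum a_i\delta_{x_i}$, with $m^{-1/4}$-separated nodes, such that
$$\mu_m(f)=\mu(f)+O(m^{-\infty})\qquad\text{for all smooth }f.$$
For $d=0$, take $\mu_m=\mu$.

For $d>0$, triangulate $Y$ smoothly. Divide each simplex into the $d+1$ regions on which one barycentric coordinate is largest. The ratios of the other coordinates to the largest one identify each region diffeomorphically with $[0,1]^d$.

Cut each of these cubes into $M^d$ equal subcubes, where $M=\lfloor m^{1/8}\rfloor$. On each subcube use the product Gauss–Legendre rule with $N$ nodes per side. This rule has positive weights and interior nodes, and it is exact on polynomials of degree less than $2N$. Consequently:

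* all the nodes are $c_N/M$-separated in $X$, for some $c_N>0$;
* for $l\le N$, Taylor's formula bounds the error on a function $g$ by $C_lM^{-l}\|g\|_{C^l}$, with $C_l$ independent of $N$.

Apply the rule to $f$ times the density of $\mu$. Let $N=N(m)\to\infty$ so slowly that $c_N/M\ge m^{-1/4}$. This defines $\mu_m$.

Put $\psi_m=\sum a_i^{1/2}e_{x_i}$. There are $O(m^{n/2})$ nodes, so by (2.3) the cross terms in $|\psi_m|^2$ are $O(m^{-\infty})$ in $L^1$. Thus
$$\int f|\psi_m|^2dv=\mu_m(\mathcal B_mf)+O(m^{-\infty})\sim\sum_km^{-k}\mu(\mathcal B^{(k)}f).$$
Lemma 2.1 proves part 1.

### 6.2. The modules of Chan, Leung and Li

Let $e^{-\varphi}$ be the squared norm of a $K$-frame at $x$. The Taylor series of $\varphi$ at $x$ has no purely holomorphic or purely antiholomorphic terms. By [CLL1, Sections 2.1 and 3.3], $F_x$ is $\mathbb C[[y_1,\dots,y_n]][[\hbar]]$. Its inner product and action are determined by the formal Laplace integral
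$$\langle s,f\cdot t\rangle=\hbar^{-n}\int\bar s\,f\,t\,e^{-\varphi/\hbar}dv .$$
Functions with holomorphic Taylor series act by multiplication. So, by Borel's lemma, every invertible power series is a cyclic vector.

In the Kähler case, one can take $\sigma_l=0$ for $l<0$ in (2.2). One can also take $\mathcal E$ and the $\sigma_l$ holomorphic in the first variable and antiholomorphic in the second, to infinite order along the diagonal [Ch, Remark 1.2]. The Taylor series of $-\log|\mathcal E(\cdot,x)|^2$ at $x$ is then that of a Kähler potential with its pure terms removed. In other words, it is the Taylor series of $\varphi$.

Let $b\in F_x$ be the Taylor series of $\sum\hbar^l\sigma_l(\cdot,x)$. It is invertible, hence cyclic, and (2.2) gives
$$\mathcal Bf(x)=\frac{\langle b,f\cdot b\rangle}{\langle b,b\rangle}.$$
So $F_x$ is the GNS representation of $\delta_x\circ\mathcal B$. If $x\in\operatorname{supp}\mu$, the null ideal of this state contains $\mathcal I_{\operatorname{supp}\mu}$. Theorem A(2) now proves part 2.

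### 6.3. Failure of the Berezin transform in general

Let $X$ be Kähler. Choose points $x_j$, $j\ge1$, with pairwise disjoint coordinate neighbourhoods $U_j$. On $U_j$ choose:

* holomorphic coordinates $z$ centred at $x_j$, and a holomorphic frame of $L$ with squared norm $e^{-\varphi_j}$, where $\varphi_j=|z|^2+O(|z|^3)$;
* a cutoff $0\le\chi_j\in C_c^\infty(U_j)$ equal to $1$ near $x_j$.

For $s\in\mathcal H_m$, let $\tau_{j,m}(s)$ be the image of the measure $\chi_j|s|^2dv$ under $w=\sqrt m\,z$. Let $x_{j,m}\in U_j$ be the point $w=(1,0,\dots,0)$.

Fix $j$ and let $m\to\infty$. By (2.2), (2.3) and dominated convergence, each moment of $\tau_{j,m}(e_{x_j})+\tau_{j,m}(e_{x_{j,m}})$ tends to the corresponding moment of
$$\tau=\pi^{-n}e^{-|w|^2}\big(1+e^{2\operatorname{Re}w_1-1}\big)\,dw .$$
Choose $m_j\ge j$ so large that, for $m=m_j$:

* (i) these moments, through order $j$, are within $1/j$ of their limits;
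* (ii) $2^{j+1}\|\chi_jz^\alpha\bar z^{\alpha'}\|_{C^j}\le m_j^{1/4}$ whenever $|\alpha|+|\alpha'|\le j$;
* (iii) on $|w|\le j$, the image of $\chi_je^{-m_j\varphi_j}dv$ is a constant multiple of $e^{-|w|^2}dw$, up to relative error $1/j$.

Put
$$\mu=\sum_{j\ge1}2^{-j-1}\big(\delta_{x_j}+\delta_{x_{j,m_j}}\big),$$
and suppose that some $(\psi_m)$ satisfies (2.5) for $\mu\circ\mathcal B$.

Fix $N\ge1$ and a monomial $w^\alpha\bar w^{\alpha'}$ of degree at most $N$. Apply (2.4) and (2.6) with $m=m_j$ to $f=2^{j+1}\chi_jw^\alpha\bar w^{\alpha'}$. Only the two atoms in $U_j$ contribute to $\mu(\mathcal B^{(k)}f)$. By (ii), for large $j$ the errors are at most $Cm_j^{-N}m_j^{N/2+1/4}$, which tends to $0$.

By (i), all moments of $\tau_{j,m_j}(\psi_{m_j})$ therefore converge to those of $\tau$. The measure $\tau$ has Gaussian tails, so it is determined by its moments. Hence $\tau_{j,m_j}(\psi_{m_j})\to\tau$ weakly.

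By (iii), on $|w|\le j$ these measures have the form $(1+O(1/j))\,\pi^{-n}|h_j|^2e^{-|w|^2}dw$ with $h_j$ holomorphic. The $h_j$ are locally bounded in $L^2$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $h$, and
$$|h|^2=1+e^{2\operatorname{Re}w_1-1}.$$
Then $h$ has no zeros, so $\log|h|^2$ is harmonic in $w_1$. But $t\mapsto\log(1+e^{2t-1})$ is strictly convex. This contradiction proves part 3. ∎
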